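\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rplus}{\R_{>0}}
\newcommand{\Rpluszero}{\R_{\geq 0}}

\title{On the Fairness of Additive Welfarist Rules:\\ A Short Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An additive welfarist rule divides indivisible goods so as to maximize the sum of $f(u)$ over the agents' utilities $u$, where $f$ is a fixed strictly increasing function.
Celine, Suksompong, and Yuen proved that if $f$ is continuous, then the rule guarantees envy-freeness up to one good (EF1) on identical-good instances exactly when $f$ is logarithmic.
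We give a short proof of this theorem based on a single comparison of two averages.
The proof solves no functional equation and does not need continuity.
It also yields the corresponding theorems for two-value instances and for normalized instances with at least three agents.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When several people have claims to the same resources, they need a method of division that each of them can accept.
Such methods are the subject of \emph{fair division} \citep{BramsTa96,Moulin03}.
If the resources are indivisible goods, some envy may be unavoidable, and a standard requirement is \emph{envy-freeness up to one good (EF1)}: an agent's envy toward a bundle must vanish once a suitable good is taken out of it \citep{LiptonMaMo04,Budish11}.

One way to select an allocation is to fix a strictly increasing function $f$, apply it to each agent's utility, and maximize the total.
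This defines an \emph{additive welfarist rule}.
The choice $f=\log$ gives the \emph{maximum Nash welfare (MNW)} rule, whose allocations are EF1 whenever all agents can be given positive utility at once \citep{CaragiannisKuMo19}.
Other choices can fail even if all goods are copies of one another.

\begin{example}
Two agents share four goods, each worth $4$ to the first agent and $1$ to the second.
Only an even split is EF1.
For $f(x)=\sqrt{x}$, this split has welfare $3\sqrt{2}\approx 4.24$, and passing one good to the first agent raises the welfare to $2\sqrt{3}+1\approx 4.46$.
The same transfer lowers the product of the utilities from $16$ to $12$, so MNW rejects it.
\end{example}

\citet{Suksompong23} proved that among differentiable functions $f$, only logarithmic ones guarantee EF1 on all instances, and \citet{YuenSu23} characterized MNW among rules with continuous, possibly non-additive, welfare functions.
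The main theorem of \citet[Theorem~3.1]{CelineSuYu24} says that for continuous $f$, instances with identical goods already force $f$ to be logarithmic.
Its proof consists of twelve lemmas.
It derives an inequality from the transfer of one good, shows by a dyadic estimate of oscillations that $f((k+1)x)-f(kx)$ does not depend on $x$, and then solves these functional equations by two density arguments.

The shortest earlier route to this theorem that we know of is through the work of \citet{CelineSuTe26}, who allow non-additive continuous welfare functions and weaker fairness notions.
They first let the number of goods grow to obtain an inequality between welfare values.
They then iterate this inequality along two geometric progressions and take a second limit, again using continuity.
For an additive rule, the outcome is Cauchy's equation in the form
\begin{equation}
\label{eq:cauchy}
f(x)+f(y)=f(xy)+f(1),
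\end{equation}
which must then be solved to identify $f$.
If only EF1 is of interest, their first limit can be skipped, but the argument still passes a limit through $f$ and still ends at \eqref{eq:cauchy}.

\subsection{Our Results}

We prove the theorem of \citet{CelineSuYu24} by going directly from the one-good transfer to the logarithm (Section~\ref{subsec:identical}).
The transfer shows that the gain in $f$ from multiplying any number by $1+1/k$ is at most the loss from multiplying any number by $1-1/k$.
Hence the \emph{average} gain per step while climbing one interval is at most the \emph{average} loss per step while descending another.
As $k$ grows, this says that the slope of $f$ against $\log$ on the first interval is at most its slope on the second.
The intervals are arbitrary, so all these slopes are equal, which is the desired conclusion.

The transfer inequality is due to \citet[Lemma~3.2]{CelineSuYu24}; we reprove it in a few lines.
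Iteration along geometric progressions appears in \citet[Lemma~1]{CelineSuTe26}, where both progressions have the same number of steps.
Our contribution is to let the two numbers of steps differ and to compare averages.
The logarithm then enters as the limit of a rescaled step count, so there is no functional equation to derive or to solve.
Moreover, $f$ is evaluated at only four fixed points when the limit is taken, so the continuity assumption can be removed from the theorem.
Table~\ref{tab:proofs} compares the three proofs.

Two further precedents deserve mention.
Our slopes are finite-difference versions of $xf'(x)$, which was shown to be constant for differentiable $f$ by \citet[Lemma~2]{Suksompong23} and, in cake cutting, by \citet{SegalhaleviSz19}.
Also, bounding a number by powers of another and invoking monotonicity is a classical way to identify a logarithm \citep[see, e.g.,][Appendix~2]{Shannon48}.

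In Sections~\ref{subsec:twovalue} and~\ref{subsec:normalized}, we use the same argument to recover the other two characterizations of MNW by \citet[Theorems~3.14 and~3.15]{CelineSuYu24}, again without continuity.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}lp{7.6cm}c@{}}
\toprule
\textbf{Proof} & \textbf{Steps after obtaining a welfare inequality} & \textbf{Continuity} \\
\midrule
\citet{CelineSuYu24} & Bound oscillations to get constant differences; extend to rational and real ratios; determine $f$ on a dense set & assumed \\[1mm]
Via \citet{CelineSuTe26} & Iterate; pass a limit through $f$ to get \eqref{eq:cauchy}; solve \eqref{eq:cauchy} & assumed \\[1mm]
This paper & Average; take the limit of rescaled step counts & not assumed \\
\bottomrule
\end{tabular}
\caption{Three ways to show that EF1 on identical goods forces $f$ to be logarithmic.}
\label{tab:proofs}
\end{table}

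\section{Preliminaries}
\label{sec:prelim}

We work in the model of \citet{CelineSuYu24}.
An \emph{instance} has agents $N=\{1,\dots,n\}$ with $n\ge 2$, a finite set $M$ of goods, and a value $u_i(g)\in\Rpluszero$ for each agent $i$ and good $g$.
Agent $i$'s utility for $S\subseteq M$ is $u_i(S)=\sum_{g\in S}u_i(g)$.
An \emph{allocation} $(A_1,\dots,A_n)$ assigns each good to exactly one agent, with $A_i$ denoting the bundle of agent $i$.
It is \emph{EF1} if, for every agent $i$, every nonempty bundle $A_j$ contains a good $g$ with $u_i(A_i)\ge u_i(A_j\setminus\{g\})$.
We call an instance
\begin{itemize}[noitemsep]
\item \emph{identical-good} if $u_i(g)$ is positive and depends only on $i$;
\item \emph{two-value} if at most two distinct numbers occur among the values $u_i(g)$;
\item \emph{normalized} if $u_i(M)$ does not depend on $i$;
\item \emph{positive-admitting} if some allocation gives all agents positive utility.
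\end{itemize}
In an identical-good instance, EF1 says precisely that any two bundle sizes differ by at most one.

Throughout, $f:\Rpluszero\to\R\cup\{-\infty\}$ is strictly increasing, and is therefore finite on $\Rplus$.
The \emph{welfare} of an allocation is $\sum_{i\in N}f(u_i(A_i))$.
An allocation of maximum welfare is \emph{optimal}, and the \emph{additive welfarist rule with $f$} may return any optimal allocation.
In a positive-admitting instance, the optimal welfare is finite.
We call $f$ \emph{logarithmic} if there are $\alpha>0$ and $\beta\in\R$ with $f(x)=\alpha\log x+\beta$ for all $x\ge 0$, where $\log$ is the natural logarithm and $\log 0=-\infty$.

\begin{definition}
The function $f$ satisfies the \emph{transfer condition} if, for all integers $k\ge 2$ and all $x,y\in\Rplus$,
\begin{equation}
\label{eq:transfer}
f\bigl((1+\tfrac1k)\,x\bigr)-f(x)\;\le\; f(y)-f\bigl((1-\tfrac1k)\,y\bigr).
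\end{equation}
\end{definition}

\section{Real-Valued Instances}
\label{sec:real}

We first prove the main theorem, using no outside results, and then turn to the other two classes of instances.

\subsection{Identical-Good Instances}
\label{subsec:identical}

The following is Theorem~3.1 of \citet{CelineSuYu24} with the continuity hypothesis removed.

\begin{theorem}
\label{thm:identical}
For each $n\ge 2$ and each strictly increasing $f:\Rpluszero\to\R\cup\{-\infty\}$, the following are equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
\item In all positive-admitting identical-good instances with $n$ agents, all optimal allocations are EF1.
\item The function $f$ is logarithmic.
\end{enumerate}
\end{theorem}

We obtain the transfer condition from the instances used by \citet[Lemma~3.2]{CelineSuYu24}.

\begin{lemma}
\label{lem:transfer}
If statement (a) of Theorem~\ref{thm:identical} holds, then $f$ satisfies the transfer condition.
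\end{lemma}

\begin{proof}
Given $k\ge2$ and $x,y>0$, take $nk$ goods, each worth $x/k$ to agent~$1$ and $y/k$ to every other agent.
This instance is identical-good and positive-admitting, so an optimal allocation is EF1 and thus gives $k$ goods to each agent.
Passing one good from agent~$2$ to agent~$1$ cannot raise the welfare.
All utilities involved are positive, so we may cancel the terms of the other agents and rearrange to get \eqref{eq:transfer}.
\end{proof}

The next lemma takes the place of the remaining eleven lemmas of the original proof.

\begin{lemma}
\label{lem:average}
If $f$ satisfies the transfer condition, then $f$ is logarithmic.
\end{lemma}

\begin{proof}
Fix $0<a<b$ and $0<c<d$.
For $k\ge 2$, let
\[
p=\left\lceil\frac{\log(b/a)}{\log(1+1/k)}\right\rceil
\qquad\text{and}\qquad
q=\left\lfloor\frac{\log(c/d)}{\log(1-1/k)}\right\rfloor,
\]
so that $(1+\frac1k)^p a\ge b$ and $(1-\frac1k)^q d\ge c$.
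For large $k$, we have $p,q\ge1$ and
\[
\frac{f(b)-f(a)}{p}
\;\le\;\frac{f\bigl((1+\frac1k)^p a\bigr)-f(a)}{p}
\;\le\;\frac{f(d)-f\bigl((1-\frac1k)^q d\bigr)}{q}
\;\le\;\frac{f(d)-f(c)}{q}.
\]
The outer inequalities hold because $f$ is increasing.
The middle one is, by telescoping, the average of \eqref{eq:transfer} over the $pq$ pairs $x=(1+\frac1k)^i a$ and $y=(1-\frac1k)^j d$ with $0\le i<p$ and $0\le j<q$.

Multiply the two ends of the chain by $k$ and let $k\to\infty$.
Since $k\log(1\pm\frac1k)\to\pm1$, we have $p/k\to\log(b/a)$ and $q/k\to\log(d/c)$, and so
\[
\frac{f(b)-f(a)}{\log b-\log a}\;\le\;\frac{f(d)-f(c)}{\log d-\log c}.
\]
As the two intervals were arbitrary, this ratio has the same value $\alpha>0$ on every interval.
Taking the endpoints to be $1$ and $x$ gives $f(x)=\alpha\log x+f(1)$ for all $x>0$.
Finally, $f(0)$ lies below all of these values, so $f(0)=-\infty$.
\end{proof}

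\begin{proof}[Proof of Theorem~\ref{thm:identical}]
(a) $\Rightarrow$ (b): Combine Lemmas~\ref{lem:transfer} and~\ref{lem:average}.

(b) $\Rightarrow$ (a): The welfare equals $\alpha\log\prod_{i\in N}|A_i|$ plus a constant, so an optimal allocation maximizes $\prod_{i\in N}|A_i|$.
This maximum is positive because the instance is positive-admitting.
If $|A_j|\ge|A_i|+2$, then passing a good from $j$ to $i$ raises $|A_i|\,|A_j|$ by $|A_j|-|A_i|-1>0$, a contradiction.
Hence the bundle sizes differ by at most one, and the allocation is EF1.
\end{proof}

\subsection{Two-Value Instances}
\label{subsec:twovalue}

For the implication (b) $\Rightarrow$ (a) in the next two theorems we rely, as \citet{CelineSuYu24} do, on the following result of \citet{CaragiannisKuMo19}: \emph{in any positive-admitting instance, every allocation maximizing $\prod_{i\in N}u_i(A_i)$ is EF1.}
When $f$ is logarithmic, these are exactly the optimal allocations.
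We therefore only need to prove (a) $\Rightarrow$ (b).

\begin{theorem}
\label{thm:twovalue}
For each $n\ge 2$ and each strictly increasing $f:\Rpluszero\to\R\cup\{-\infty\}$, the following are equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
\item In all positive-admitting two-value instances with $n$ agents, all optimal allocations are EF1.
\item The function $f$ is logarithmic.
\end{enumerate}
\end{theorem}

\begin{proof}
The only values in the instance from the proof of Lemma~\ref{lem:transfer} are $x/k$ and $y/k$.
Thus (a) implies the transfer condition, and Lemma~\ref{lem:average} gives (b).
\end{proof}

\subsection{Normalized Instances}
\label{subsec:normalized}

To equalize the agents' totals, we follow \citet[Lemma~3.16]{CelineSuYu24} in introducing a special good together with an agent who wants nothing else.
Their construction also contains a good whose value is perturbed by an amount chosen using continuity.
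Lemma~\ref{lem:average} makes that good unnecessary.

\begin{theorem}
\label{thm:normalized}
For each $n\ge 3$ and each strictly increasing $f:\Rpluszero\to\R\cup\{-\infty\}$, the following are equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
\item In all positive-admitting normalized instances with $n$ agents, all optimal allocations are EF1.
\item The function $f$ is logarithmic.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $k\ge2$ and $x,y>0$.
Take $(n-1)k$ ordinary goods, each worth $x/k$ to agent~$1$, $y/k$ to agents $2,\dots,n-1$, and $0$ to agent~$n$.
Add a good $g^*$ whose (positive) values bring every agent's total to $U=n(x+y)$.
This instance is normalized and positive-admitting, so an optimal allocation $(A_1,\dots,A_n)$ is EF1 and has finite welfare.

Agent~$n$ holds no ordinary good, since passing it to agent~$1$ would raise the welfare.
Suppose that $g^*\in A_j$ for some $j<n$.
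Passing $g^*$ to agent~$n$ replaces the two utilities $u_j(A_j)$ and $0$ by
\[
U\ge u_j(A_j)\qquad\text{and}\qquad u_j(A_j\setminus\{g^*\})\ge 0.
\]
The first inequality is strict if $A_j=\{g^*\}$ and the second is strict otherwise, so the welfare rises, a contradiction.
Hence $A_n=\{g^*\}$.

EF1 now forces each of the other $n-1$ agents to hold exactly $k$ ordinary goods.
Passing one of these from agent~$2$ to agent~$1$ cannot raise the welfare, which gives \eqref{eq:transfer}.
By Lemma~\ref{lem:average}, $f$ is logarithmic.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the three characterizations of MNW by \citet{CelineSuYu24} from one averaging lemma, for every strictly increasing function $f$.
In each case, the proof of (a) $\Rightarrow$ (b) uses only one optimal allocation that is EF1.
Consequently, no choice of tie-breaking allows a non-logarithmic $f$ to guarantee EF1 on these classes.

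The argument depends on the additive form of the welfare, which separates $x$ from $y$ in \eqref{eq:transfer}, so it does not replace the proof of \citet{CelineSuTe26} for general welfarist rules.
It also uses goods of arbitrarily small value, and therefore does not apply to integer-valued instances, where functions such as $\log(x+1)$ guarantee EF1 as well \citep{CelineSuYu24}.

\end{document}
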